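\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title{Approximation of Exponential Random Graph Models to Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
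We approximate a dense exponential random graph model on $n$ vertices by models built from subgraphs with at most $m$ vertices. For every $m\ge3$, an explicit recentred Hoeffding expansion has error $O(n^{(5-m)/2})$ in Hamming--Wasserstein distance and $O(n^{(3-m)/2})$ in total variation. The bounds hold in every stable homogeneous phase, with parameters of either sign, and both exponents are sharp. A mixture of such models covers all ferromagnetic parameters, including critical and coexistence points. The case $m=3$ extends a theorem of Ding and Fang. We also show that their unconditioned approximation fails in part of the subcritical region, and that the expansion fails at third order without recentring.

\section{Introduction}

\subsection{Background}

We identify a simple graph on $\{1,\dots,n\}$ with a vector $x\in\{0,1\}^{\mathcal I}$, where $\mathcal I$ is the set of the $N=\binom n2$ pairs of vertices. An exponential random graph model (ERGM) is a random graph $X$ with law
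\begin{equation}\label{ergm}
p_\beta(x)\propto\exp\Big\{n^2\sum_{i=1}^k\beta_i\,t(H_i,x)\Big\}.
\end{equation}
Here $H_1=K_2$ is an edge, and the other $H_i$ have no isolated vertices and $e_i\ge2$ edges. The density $t(H,x)$ is the number of injective homomorphisms of $H$ into $x$, divided by $n^{v(H)}$. The model is \emph{ferromagnetic} if $\beta_2,\dots,\beta_k\ge0$. Put
\[
\Phi(a)=\sum_i\beta_ie_ia^{e_i-1},\qquad \varphi(a)=\frac{e^{2\Phi(a)}}{1+e^{2\Phi(a)}} .
\]
A ferromagnetic model is \emph{subcritical} if $\varphi$ has a unique fixed point $p$ and $\varphi'(p)<1$. This includes the \emph{Dobrushin region} $\Phi'(1)<2$. Subcritical models resemble $G(n,p)$; see \citet{BBS} and \citet{CD}.

Let $\Delta_sh$ be the value of $h$ with $x_s=1$ minus its value with $x_s=0$, and let $\|\Delta h\|=\max_{s,x}|\Delta_sh(x)|$. The Hamming--Wasserstein distance is
\[
\dW(X,Y)=\sup_{\|\Delta h\|\le1}|\E h(X)-\E h(Y)|.
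\]
\citet{RR} proved $\dW(X,G(n,p))=O(n^{3/2})$ in the subcritical region. \citet{W} showed that this order is exact and extended it to the non-critical wells of ferromagnetic models.

\citet{DF} introduced a second-order approximation $Y$ using two-stars and triangles. They proved $\dW(X,Y)=O(n)$ in the Dobrushin region when all $H_i$ are triangle-free. \citet{FLSW} observed that their estimate of the edge probability removes the triangle-free condition. Ding and Fang doubted that the expansion continues naively to third order, and we know of no approximation by smaller subgraphs with error $o(n)$.

\subsection{Higher-order expansion}

Suppose that $k=2$ and $H_2$ is a pentagon. Let $\tau_F$ be the density of $F$ computed from $x_s-p$ in place of $x_s$. Relative to $G(n,p)$, the exponent in \eqref{ergm} is a linear combination of terms $n^2\tau_F$ with $F\subset H_2$. Under $G(n,p)$ such a term has size $n^{2-v(F)/2}$. This suggests discarding every $F$ with more than $m$ vertices. For $m=2$ we get $G(n,p)$, and for $m=3$ we get the model of Ding and Fang.

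For $m=4$ the rule breaks down. One discarded graph is a two-star $\wedge$ together with a disjoint edge, and its term is approximately $5\beta_2p^2n^2\tau_\wedge\tau_{K_2}$. Under the ERGM, $\tau_\wedge$ concentrates around a nonzero multiple of $1/n$. The term therefore acts as a shift of $\beta_1$ of order $1/n$, which moves order $n$ edges.

The remedy is to centre each connected component before truncating. Only the leading term of each mean is needed, and it is given by a Wick-type formula. This one correction is enough at all orders.

\subsection{Justification and discussion}

Let $Y_m$ be the recentred truncation, conditioned on a neighbourhood of $G(n,p)$. In every stable phase, Theorem~\ref{upper} gives
\[
\dW(X,Y_m)\le Cn^{(5-m)/2},\qquad \dTV(X,Y_m)\le Cn^{(3-m)/2}.
\]
No sign or smallness condition is imposed on $\beta$. For $m=3$ and signed parameters, one extra term may have to be kept. For $m=3$ we also bound the relative entropy by a constant. Hence no test based on boundedly many samples has vanishing error, as Ding and Fang expected.

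Theorem~\ref{lower} shows that both rates are exact. In total variation, no model with interactions on $m$ vertices does better, whatever its parameters. Theorem~\ref{global} treats every ferromagnetic parameter. Proposition~\ref{fail} shows that neither the conditioning nor the recentring can be dropped.

Our lower bound for $\dW$ concerns $Y_m$ only, and for signed parameters it needs a nonzero star-forest coefficient. We do not treat phases with a non-constant limiting graphon.

The main tool is a Poincar\'e inequality, up to an exponentially small error, in every stable phase. Poincar\'e inequalities were known in the Dobrushin region \citep{SS} and the ferromagnetic subcritical region \citep{GN}. \citet{LLL} treat small signed perturbations of the latter. We use the method of \citet{BE}, which keeps the signs of the interactions; for spin systems see \citet{BCDP}, \citet{Wang} and \citet{CCZ}.

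Several other ingredients have precedents. The control of single degrees follows the cavity argument of \citet{BNN}. Iterating a Poincar\'e inequality for polynomials is standard; see \citet{AW} and \citet{FLSW}. In the ferromagnetic case, the estimate $\E X_s=p+O(1/n)$ and local expansions such as \eqref{local} appear in \citet{FLSW} and \citet{W}. The former also computes the two-star and triangle means. Truncated degree statistics were used as test functions by \citet{DF}.

\subsection{Organization}

Section~\ref{formal} constructs the approximations. Section~\ref{just} states the results and then proves them.

\section{Formal expansion}\label{formal}

Fix $p\in(0,1)$ with $\varphi(p)=p$. Let $\kappa=p(1-p)$, and let $P_p$ be the law of $G(n,p)$. Write $\sigma_s=x_s-p$ and $\sigma_S=\prod_{s\in S}\sigma_s$, so that
\begin{equation}\label{square}
\sigma_s^2=\kappa+(1-2p)\sigma_s .
\end{equation}
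We view $\sigma$ as a symmetric matrix with zero diagonal, operator norm $\|\sigma\|$ and row sums $d_u$.

An edge set $F$ is identified with the graph it spans. It has $v(F)$ vertices and $e(F)$ edges. Its \emph{rank} $r(F)$ is $v(F)$ minus the number of components; rank is subadditive under unions. We write $\wedge$, $\triangle$ and $\parallel$ for a two-star, a triangle and two disjoint edges. Define
\[
\tau_F=n^{-v(F)}\sum_{\phi\text{ injective}}\sigma_{\phi(F)},\qquad \tau_\emptyset=1 .
\]
Substituting $x_s=p+\sigma_s$ in \eqref{ergm} gives the Hoeffding form
\begin{equation}\label{hoeff}
p_\beta\propto e^{L}P_p,\qquad L=n^2\sum_Fc_{F,n}\tau_F,\qquad c_{F,n}=c_F+O(1/n).
\end{equation}
Here $c_{K_2}=0$ because $\varphi(p)=p$. For $e(F)\ge2$,
\[
c_F=\sum_i\beta_i\,p^{e_i-e(F)}\,\#\{\text{copies of $F$ in }H_i\}.
\]
We call $p$ \emph{stable} if
\begin{equation}\label{stable}
\varphi'(p)=4\kappa(c_\wedge+c_\parallel)<1\qquad\text{and}\qquad 2\kappa c_\wedge<1 .
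\end{equation}
In a ferromagnetic model the first inequality implies $4\kappa c_\wedge<1$, and hence the second.

Set
\begin{equation}\label{gamma}
\gamma_\wedge=\frac{2\kappa^2c_\wedge}{1-2\kappa c_\wedge},\qquad
\gamma_\triangle=6\kappa^3c_\triangle,\qquad
\gamma_F=\sum_{\Pi}\prod_{A\in\Pi}\gamma_A .
\end{equation}
The sum is over partitions $\Pi$ of the edges of $F$ into exactly $r(F)/2$ parts, each a two-star or a triangle. In particular $\gamma_F=0$ when $r(F)$ is odd. Put $\bar\tau_F=\gamma_Fn^{-r(F)/2}$. For $F$ with components $F_1,\dots,F_l$, define
\[
b_F=\prod_{i=1}^l(\tau_{F_i}-\bar\tau_{F_i}).
\]
Expand this product using \eqref{square}. Each $\bar\tau_{F_i}$ is $O(1/n)$, and each coincidence of two vertices costs a factor $1/n$. Hence
\[
b_F=\tau_F+\sum_{v(F')<v(F)}O(1/n)\,\tau_{F'} .
\]
Inverting this triangular system gives $L=n^2\sum_F\tilde c_Fb_F$, with explicit coefficients $\tilde c_F=c_F+O(1/n)$.

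\begin{definition}\label{def}
For $m\ge3$ and $\eps>0$, let
\[
L_m=n^2\sum_{v(F)\le m}\tilde c_Fb_F,\qquad
\Omega_\eps=\Omega_\eps(p)=\{x:\|\sigma\|\le\eps n,\ \max_u|d_u|\le\eps n\}.
\]
Let $X_p$ be $X$ conditioned on $\Omega_\eps$. The approximation of order $m-1$ is the random graph $Y_m$ with law proportional to $e^{L_m}1_{\Omega_\eps}P_p$. For $m=3$, we allow the coefficients of $\tau_{K_2},\tau_\wedge,\tau_\triangle$ in $L_3/n^2$ to be changed by $O(1/n)$.
\end{definition}

Thus $Y_m$ is a conditioned ERGM whose subgraphs have at most $m$ vertices. The model of \citet{DF}, conditioned on $\Omega_\eps$, is an instance of $Y_3$.

\section{Justification of the formal expansion}\label{just}

Throughout, $n$ is sufficiently large, and $c,C$ are positive constants independent of $n$.

\begin{theorem}\label{upper}
Let $\beta\in\mathbb R^k$, let $p$ be stable and let $m\ge3$. If $m=3$, assume also $4\kappa c_\wedge<1$. For every sufficiently small fixed $\eps>0$,
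\begin{equation}\label{rates}
\dW(X_p,Y_m)\le Cn^{(5-m)/2},\qquad \dTV(X_p,Y_m)\le Cn^{(3-m)/2},
\end{equation}
and $\mathrm{KL}(X_p\|Y_m)+\mathrm{KL}(Y_m\|X_p)\le Cn^{3-m}$. The extra assumption for $m=3$ is unnecessary if the term $n^2\tilde c_\parallel b_\parallel$ is kept in $L_3$.
\end{theorem}

\begin{theorem}\label{lower}
Assume the hypotheses of Theorem~\ref{upper}, and suppose that $c_F\ne0$ for some $F$ with $m+1$ vertices.

(a) Let $Y'$ have law proportional to $e^{L'}1_A$, where $A$ is any nonempty set and $L'$ is any polynomial in $x$ whose monomials each involve at most $m$ vertices. Then $\dTV(X_p,Y')\ge cn^{(3-m)/2}$, with $c$ independent of $L'$ and $A$.

(b) If $F$ can be chosen to be a disjoint union of stars, then $\dW(X_p,Y_m)\ge cn^{(5-m)/2}$.
\end{theorem}

In a ferromagnetic model, (a) and (b) both apply as soon as some $H_i$ with $\beta_i>0$ has more than $m$ vertices and is not a matching. Indeed, such an $H_i$ has a subgraph spanning exactly $m+1$ vertices, and a minimal edge cover of that subgraph is a union of stars.

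For the unconditioned model, let $I_p(a)=a\log\frac ap+(1-a)\log\frac{1-a}{1-p}$. Let $\cM$ be the set of graphons maximizing $\sum_i\beta_it(H_i,W)-\frac12\int I_{1/2}(W)$. Consider the condition that every element of $\cM$ is a constant $p$ satisfying
\begin{equation}\label{vertex}
2\kappa c_\wedge<1,\qquad \sum_{j\ge2}c_{K_{1,j}}z^j<I_p(p+z)\quad\text{for }z\in[-p,1-p]\setminus\{0\}.
\end{equation}

\begin{theorem}\label{global}
This condition holds for every ferromagnetic model. Whenever it holds, so do the following.

(a) If $\cM=\{p\}$ and $\varphi'(p)<1$, then $\dTV(X,X_p)\le e^{-cn}$. Thus \eqref{rates} and Theorem~\ref{lower} hold for $X$ itself.

(b) For every $m\ge3$, there is a mixture $Y$ of a one-parameter family of models as in Definition~\ref{def}, with the $\parallel$ term kept if $m=3$, such that \eqref{rates} holds for the pair $(X,Y)$.
\end{theorem}

Part (a) covers the whole subcritical region. In the Dobrushin region it also applies to the approximation of Ding and Fang. That model has two-star parameter $c_\wedge-3pc_\triangle\ge0$ and triangle parameter $c_\triangle\ge0$, and its value of $\Phi'(1)$ is $2(c_\wedge-3pc_\triangle)+6c_\triangle\le\Phi'(1)$. So neither model needs conditioning there, and we recover their theorem with triangles allowed.

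\begin{proposition}\label{fail}
(a) There is a subcritical triangle-free ERGM whose unconditioned second-order approximation $Y$ satisfies $\dW(X,Y)\ge cn^2$.

(b) Let $p$ be stable, and put $\theta=c_{\wedge\sqcup K_2}\gamma_\wedge+c_{\triangle\sqcup K_2}\gamma_\triangle$. Define $Y_4^0$ like $Y_4$, but with the plain truncation $L_4^0=n^2\sum_{v(F)\le4}c_{F,n}\tau_F$. If $\theta\neq0$, then $\dW(X_p,Y_4^0)\ge cn$. Adding $\theta/n$ to the edge parameter of $Y_4^0$ reduces the distance to $O(\sqrt n)$.
\end{proposition}

\subsection{A Poincar\'e inequality}

In this subsection and the next, $L=n^2\sum_Fa_F\tau_F$ is any \emph{admissible} Hamiltonian. This means that, for fixed $M$ and $\delta>0$, all $F$ have at most $M$ vertices, $\delta\le p\le1-\delta$, and
\[
|a_F|\le\frac1\delta,\qquad |a_{K_2}|\le\frac1{\delta n},\qquad
2\kappa a_\wedge\le1-\delta,\qquad 4\kappa(a_\wedge+a_\parallel)\le1-\delta .
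\]
Let $\mu\propto e^L1_{\Omega_\eps}P_p$. All constants are uniform over admissible $(p,L)$. A constant that multiplies $\eps$ or $\eta$ does not depend on them.

\begin{proposition}\label{poincare}
For sufficiently small $\eps$ and every $\eta>0$, we have $\mu(\Omega_\eta^c)\le e^{-c_\eta n}$. Moreover, for every $f$,
\begin{equation}\label{PI}
\Var_\mu f\le C\sum_s\E_\mu(\Delta_sf)^2+e^{-cn}\|f\|_\infty^2 .
\end{equation}
\end{proposition}

We begin with deterministic estimates. Write $\Delta_S=\prod_{s\in S}\Delta_s$. Counting embeddings gives
\begin{equation}\label{entries}
|\Delta_SL|\le Cn^{2-v(S)} .
\end{equation}
Let $E_j$ be the sum of $\sigma_{uv_1}\cdots\sigma_{uv_j}$ over distinct $v_1,\dots,v_j$. By \eqref{square},
\begin{equation}\label{stars}
d_uE_j=E_{j+1}+j(1-2p)E_j+j\kappa(n-j)E_{j-1}.
\end{equation}
Put $\psi(z)=\sum_{j\ge2}a_{K_{1,j}}z^j$. It follows that the stars contribute $n\sum_u\psi(d_u/n)+\sum_u\psi_n(d_u/n)$ to $L$, where $\psi_n$ is a polynomial with bounded coefficients.

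Let $B_\eta=\{\|\sigma\|\le\eta n\}$ and $x\in B_\eta$. In $\tau_F$, fix all vertices except the ends of one edge. The remaining sum has the form $y^{\mathsf T}\sigma z$, which is at most $\eta n|y||z|$ in absolute value. This gives three facts.
\begin{enumerate}
\item[(D1)] $|\tau_F|\le\eta$ for $F\neq\emptyset$. Also $\sum_ud_u^2\le\eta^2n^3$.
\item[(D2)] If $F$ is not a star, the terms of $n^2\tau_F$ that use a given vertex $u$ sum to $O(\eta n)$, for any bounded weights on the pairs containing $u$. In particular, $\sum_v|\Delta_{uv}(n^2\tau_F)|\le C\eta n$.
\item[(D3)] If $F$ is not a star and $e(F)\ge3$, the matrix $(\Delta_s\Delta_{s'}n^2\tau_F)_{s,s'}$ has norm at most $C\eta$.
\end{enumerate}
For (D2), use an edge of $F$ that avoids the vertex mapped to $u$. For (D3), put the weights of a test vector on two edges $\alpha\ne\alpha'$ of $F$. There is a third edge $ab$ with $b\notin\alpha$ and $a\notin\alpha'$: choose one avoiding the common vertex of $\alpha,\alpha'$, if there is one. Sum over $a,b$, and apply Cauchy--Schwarz to the other vertices. The same argument gives $|t(F,U)|\le\|U\|_{\rm op}\|U\|_2^2$ for such $F$ and every symmetric kernel with $|U|\le1$.

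\begin{lemma}\label{cavity}
Suppose that $\psi(z)<I_p(p+z)$ for all $z\ne0$. For each $\eta'>0$ there is $\eta>0$ such that $B_\eta\setminus\Omega_{\eta'}$ has probability at most $e^{-cn}$ under the law proportional to $e^LP_p$. The last two admissibility conditions are not needed.
\end{lemma}

\begin{proof}
Condition on the pairs not containing $u$, and suppose that some completion lies in $B_\eta$. Changing the edges at $u$ changes $n\psi(d_v/n)$ by $O((|d_v|+1)/n)$ for $v\ne u$. By (D1) and (D2), every completion satisfies
\[
L=\text{const}+n\psi(d_u/n)+O(\eta n+1).
\]
Chernoff's bound now shows that the conditional probability of $|d_u|>\eta'n$ is at most
\[
Cn\exp\Big\{C\eta n-n\min_{|z|\ge\eta'}\big(I_p(p+z)-\psi(z)\big)\Big\}.
\]
Take $\eta$ small and sum over $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{poincare}]
\step{Step 1. Truncating the degrees.}
Let $\chi$ be smooth and even, with $1_{[-2\eps,2\eps]}\le\chi\le1_{[-3\eps,3\eps]}$. Define $\hat\psi$ and $\rho$ by $\hat\psi''=\chi\psi''$ and $\rho''=2\chi$, with value and slope zero at $0$. Put $\rho_1=\rho'/2$. Integration gives
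\[
\hat\psi=(a_\wedge+O(\eps))\rho,\qquad |\hat\psi'|+|\rho_1|\le C\eps,\qquad \rho_1^2\le\rho\le2z\rho_1-\rho_1^2 .
\]
Let $\hat L=L+n\sum_u(\hat\psi-\psi)(d_u/n)$ and $\hat\mu\propto e^{\hat L}1_{B_\eps}P_p$. Then $\mu=\hat\mu(\,\cdot\,|\,\Omega_\eps)$, so it suffices to prove the proposition for $\hat\mu$.

\step{Step 2. Large deviations.}
By Legendre duality,
\begin{equation}\label{dual}
I_p(p+z)\ge gz-\tfrac\kappa2(1+C\eps)g^2\qquad\text{whenever }g=O(\eps).
\end{equation}
Let $W=p+U$ be a graphon with $\|U\|_{\rm op}\le2\eps$. Put $d(y)=\int U(y,y')\,dy'$, $\bar d=\int d$ and $A_1=\int\rho(d)-\bar d^2$. Since $|\bar d|\le2\eps$, Jensen's inequality gives $A_1\ge0$.

Apply \eqref{dual} with $g(y,y')=\{\rho_1(d(y))+\rho_1(d(y'))-\bar\rho_1\}/\kappa$, where $\bar\rho_1=\int\rho_1(d)$. This yields
\begin{align*}
\kappa\int I_p(W)&\ge\int\big(2d\rho_1(d)-\rho_1(d)^2\big)+\tfrac12(\bar\rho_1-\bar d)^2-\tfrac12\bar d^2-C\eps\|U\|_2^2\\
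&\ge A_1+\tfrac12\bar d^2-C\eps\|U\|_2^2 .
\end{align*}
The graphon limit of $\hat L/n^2$ is
\[
\Lambda(W)=\int\hat\psi(d)+a_\parallel\bar d^2+\sum_Fa_Ft(F,U),
\]
where $F$ runs over the graphs in (D3). Hence
\[
\Lambda(W)\le a_\wedge A_1+(a_\wedge+a_\parallel)\bar d^2+C\eps\|U\|_2^2\le(1-\delta)I(W)+C\eps\|U\|_2^2,
\]
where $I(W)=\frac12\int I_p(W)$. Pinsker's inequality gives $I(W)\ge\|U\|_2^2$. For small $\eps$ we conclude that $\Lambda-I\le-\frac\delta2\|U\|_{\rm op}^2$.

By \citet[Theorem~2.3]{CV}, $G(n,p)$ satisfies the large deviation principle in the cut metric, with speed $n^2$ and rate $I$. Both $\Lambda$ and $\|U\|_{\rm op}$ are continuous in that metric. The normalizing constant of $\hat\mu$ is at least $e^{-o(n^2)}$, since $\|\sigma\|=o(n)$ with high probability under $P_p$. The upper bound in Varadhan's lemma therefore gives
\begin{equation}\label{LD}
\hat\mu(B_\eta^c)\le e^{-c_\eta n^2}\qquad(\eta>0).
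\end{equation}
Uniformity follows by passing to subsequences along which $p$ and the $a_F$ converge. The resulting change in $P_p$ is a factor $e^{o(n^2)}$.

Taking $g=\rho_1(z)/\kappa$ in \eqref{dual} gives $I_p(p+z)-\hat\psi(z)\ge c\rho(z)$. Changing the edges at one vertex changes $\|\sigma\|$ by at most $\sqrt n$, so the restriction to $B_\eps$ does not affect the proof of Lemma~\ref{cavity}. That proof and \eqref{LD} give $\hat\mu(\Omega_\eta^c)\le e^{-c_\eta n}$.

\step{Step 3. Curvature.}
Let $\cA$ be the generator that resamples each coordinate under $\hat\mu$ at rate one. Take $x\in B_{\eps^2}$. At $x$ and its neighbours,
\[
\cA f=\sum_s(\pi_s-x_s)\Delta_sf,\qquad \pi_s=\Big(1+\frac{1-p}pe^{-\Delta_s\hat L}\Big)^{-1}.
\]
Write $x^s$ for $x$ with coordinate $s$ flipped. The product rule gives
\begin{equation}\label{comm}
\Delta_s\cA f=\cA\Delta_sf-\Delta_sf+\sum_{s'\ne s}(\Delta_s\pi_{s'})\,\Delta_{s'}f(x^s).
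\end{equation}
We first bound the matrix $J=(\Delta_s\Delta_{s'}\hat L)$, whose entries satisfy \eqref{entries}.

For $w\in\mathbb R^{\mathcal I}$, put $y_u=\sum_vw_{uv}$, $\bar y=n^{-1}\sum y_u$ and $A_2=n^{-1}\sum(y_u-\bar y)^2$. Expanding $\sum_{u<v}(w_{uv}-(y_u+y_v-\bar y)/n)^2\ge0$ shows that $A_2+\bar y^2/2\le|w|^2$. By (D3),
\[
w^{\mathsf T}Jw=\frac{2a_\wedge}n\sum_u\chi(d_u/n)y_u^2+2a_\parallel\bar y^2+O(\eps)|w|^2 .
\]
If $a_\wedge\ge0$, replace $\chi$ by $1$. If $a_\wedge<0$, note that $\chi(d_u/n)=1$ for all but $\eps^2n$ vertices, by (D1). Cauchy--Schwarz then gives $n^{-1}\sum\chi(d_u/n)y_u^2\ge\bar y^2-C\eps|w|^2$. In both cases
\[
w^{\mathsf T}Jw\le2a_\wedge^+A_2+2(a_\wedge+a_\parallel)\bar y^2+C\eps|w|^2\le\Big(\frac{1-\delta}\kappa+C\eps\Big)|w|^2 .
\]

Next, $\Delta_s\pi_{s'}=\kappa J_{ss'}+O\big((|\Delta_{s'}\hat L|+n^{-1})|J_{ss'}|\big)$. By (D2) and $|\hat\psi'|\le C\eps$, we have $\sum_v|\Delta_{uv}\hat L|\le C\eps n$ for each $u$. So the error matrix has absolute row sums $O(\eps)$ and column sums $O(1)$, and hence norm $O(\sqrt\eps)$. For small $\eps$,
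\begin{equation}\label{curv}
\sum_{s,s'}w_s(\Delta_s\pi_{s'})w_{s'}\le(1-2\delta/3)|w|^2 .
\end{equation}

Let $\|f\|_\infty\le1$. Put $f_t=e^{t\cA}f$ on $B_\eps$ and $f_t=f$ elsewhere. Write $g_s=\Delta_sf_t$ and $G_t=\sum_sg_s^2$. By \eqref{comm},
\[
\partial_tG_t-\cA G_t=-2G_t+2\sum_{s\ne s'}g_s(\Delta_s\pi_{s'})(g_{s'}\pm\Delta_{s'}g_s)-\sum_{s\ne s'}|\pi_{s'}-x_{s'}|(\Delta_{s'}g_s)^2 .
\]
Since $|\pi_{s'}-x_{s'}|\ge c$, the last sum absorbs the terms $\pm\Delta_{s'}g_s$ at the cost of $C\sum g_s^2(\Delta_s\pi_{s'})^2\le CG_t/n$. With \eqref{curv}, this gives $\partial_tG_t-\cA G_t\le-\delta G_t$ on $B_{\eps^2}$. Elsewhere the left side is $O(N^2)$. By stationarity and \eqref{LD},
\begin{equation}\label{decay}
\E_{\hat\mu}G_t\le e^{-\delta t}\E_{\hat\mu}G_0+e^{-c_1n^2}.
\end{equation}

\step{Step 4. Conclusion.}
Let $T=n^3$. Since $-\frac d{dt}\Var_{\hat\mu}f_t\le\E_{\hat\mu}G_t$, the bound \eqref{decay} gives
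\[
\Var_{\hat\mu}f\le\delta^{-1}\E_{\hat\mu}G_0+Te^{-c_1n^2}+\Var_{\hat\mu}f_T .
\]
It remains to bound the last term. Take $\eta$ much smaller than $c_1$ and $\eps$. On $B_{4\eta}$ we have $\hat\mu/P_p=e^{O(\eta n^2)}$, by (D1) and \eqref{LD}.

Join $x,x'\in B_\eta$ by replacing coordinates one at a time, in increasing order of their larger endpoint. Each intermediate graph satisfies $\|\sigma\|\le3\eta n+\sqrt n$, so it lies in $B_{4\eta}$. When $x,x'$ are independent with law $P_p$, each intermediate graph also has law $P_p$. Cauchy--Schwarz along the path gives
\[
\Var_{\hat\mu}f_T\le N^2e^{C\eta n^2}\E_{\hat\mu}G_T+C\hat\mu(B_\eta^c)\le e^{-cn^2}.\qedhere
\]
\end{proof}

\subsection{Moments of the Hoeffding terms}

From now on, expectations and norms refer to $\mu$, and $\pi_s$ and $\cA$ are given by the formulas of Step~3 with $L$ in place of $\hat L$. Since $\mu(\Omega_{\eps/2}^c)\le e^{-cn}$, the conditioning has an exponentially small effect when boundedly many coordinates are resampled. For functions bounded by a power of $n$, we omit such errors. In this sense $\|f(x^s)\|_q\le C\|f\|_q$, and
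\begin{equation}\label{ibp}
\E\Delta_sf=\E[\omega_sf],\qquad \omega_s=\frac{x_s-\pi_s}{\pi_s(1-\pi_s)} .
\end{equation}
For random quantities, $O(\cdot)$ and $o(\cdot)$ refer to every fixed $L^q$ norm.

Let $q$ be a power of two and $\E f=0$. Applying \eqref{PI} to $f^{q/2}$ and using H\"older's inequality gives
$\|f\|_q^q\le\|f\|_{q/2}^q+C\|f\|_q^{q-2}\sum_s\|\Delta_sf\|_q^2$. By induction on $q$,
\begin{equation}\label{Lq}
\|f-\E f\|_q^2\le C_q\sum_s\|\Delta_sf\|_q^2 .
\end{equation}

Let $V$ be a nonempty set of root vertices, placed at fixed positions. Denote by $\tau_F^V$ the average of $\sigma_{\phi(F)}$ over injective placements of the other vertices of $F$. Let $r^V(F)$ be the rank of $F$ after the roots are identified to a single vertex.

\begin{lemma}\label{moments}
For fixed $F$ and $V$, with $r=r(F)$:

(a) $|\E\sigma_F|\le Cn^{-r/2}$ and $|\E\sigma_s|\le C/n$.

(b) $\tau_F^V=O(n^{-r^V(F)/2})$.

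(c) $\tau_F=\gamma_Fn^{-r/2}+O(n^{-(r+1)/2})$, where $\gamma_F$ is defined by \eqref{gamma} with $a_\wedge,a_\triangle$ in place of $c_\wedge,c_\triangle$.
\end{lemma}

\begin{proof}
(a) Given the coordinates outside $F$, write $L=\sum_{A\subset F}J_A\sigma_A$. Then $|J_A|\le Cn^{2-v(A)}$ for $A\ne\emptyset$, and $J_{\{s\}}=\Delta_sL+O(1/n)$. Expand the conditional density $\prod_{A\neq\emptyset}\{1+(e^{J_A\sigma_A}-1)\}$. Since $\sigma_s$ is centred under $P_p$, only families that cover $F$ contribute, and
\begin{equation}\label{cover}
|\E(\sigma_F\mid x_s,\,s\notin F)|\le C\sum_{\{A_i\}\text{ covering }F}\ \prod_i|J_{A_i}| .
\end{equation}

Put $j=\E\Delta_sL$. By \eqref{entries} and \eqref{Lq}, $\Delta_sL=j+O(n^{-1/2})$. Hence \eqref{cover} gives $\E\sigma_F=O(j^2+1/n)$ when $e(F)\ge2$. Also $\E\sigma_s=\E\pi_s-p=\kappa j+O(j^2+1/n)$.

Differentiating $L$, and summing over oriented edges $\alpha$, we get
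\begin{equation}\label{grad}
\Delta_sL=\sum_Fa_F\sum_{\alpha\in F}(1+O(1/n))\,\tau_{F-\alpha}^{\alpha},
\end{equation}
with $\alpha$ placed at $s$. Taking expectations gives $j=4\kappa(a_\wedge+a_\parallel)j+O(j^2+1/n)$. Moreover $j=o(1)$, by \eqref{grad}, exchangeability, (D1) and Proposition~\ref{poincare}. Admissibility therefore forces $j=O(1/n)$.

Thus $\E\sigma_s=O(1/n)$ and $\Delta_sL=O(n^{-1/2})$. Since $2-v(A)\le-r(A)/2$ when $v(A)\ge3$, every factor in \eqref{cover} is $O(n^{-r(A_i)/2})$. H\"older's inequality and subadditivity of rank prove (a).

(b) We use induction on $e(F)$. The mean is controlled by (a). There are $O(n^i)$ pairs $s$ with $i$ non-root endpoints. For such a pair, $\Delta_s\tau_F^V$ is a bounded sum of terms $O(n^{-i})\tau_{F-\alpha}^{V\cup\alpha}$, and $r^{V\cup\alpha}(F-\alpha)\ge r^V(F)-i$. These pairs contribute $O(n^{i-2i-r^V(F)+i})$ to the right side of \eqref{Lq}, which proves (b).

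(c) By (b), $\Delta_s\tau_F=O(n^{-2-(r-1)/2})$. So \eqref{Lq} gives $\tau_F-\E\tau_F=O(n^{-(r+1)/2})$. In particular $\tau_{K_2}=O(1/n)$. It remains to compute $\E\sigma_F$, and we call errors of order $n^{-(r+1)/2}$ negligible.

Suppose first that $F=F'\sqcup K_2$, so that $\gamma_F=0$. By Cauchy--Schwarz, $\E[\tau_{F'}\tau_{K_2}]$ is negligible. The overlapping terms in this product have coefficient $O(n^{-1})$ and rank $r$, or coefficient $O(n^{-2})$ and rank at least $r-2$. They are negligible by (a), and hence so is $\E\sigma_F$.

Otherwise we use induction on $e(F)$. Choose $s=uv\in F$ on a cycle if possible, and with $v$ a leaf if $F$ is a forest. By \eqref{grad}, (b) and $\tau_{K_2}=O(1/n)$,
\begin{equation}\label{local}
\pi_s-p=\frac\kappa n\sum_{w\ne u,v}\{2a_\wedge(\sigma_{uw}+\sigma_{vw})+6a_\triangle\sigma_{uw}\sigma_{vw}\}+O(1/n).
\end{equation}
By exchangeability, $\E\sigma_F=\E[(\pi_s-p)\tau^s_{F-s}]$. Since $\tau^s_{F-s}=O(n^{-(r-1)/2})$, the error in \eqref{local} is negligible. We may then replace $\tau^s_{F-s}$ by $\sigma_{F-s}$ again.

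For $w$ outside $F$, every resulting graph has rank $r+1$ or an isolated edge, with one exception. The exception is the term $\sigma_{uw}$ in the forest case, which contributes $2\kappa a_\wedge\E\sigma_F$.

For $w$ in $F$, the factor $1/n$ means that only graphs of rank $r-2$ matter. Such a graph has no edge inside $\{u,v,w\}$. So each new factor must double an edge of $F$, and the square must be replaced by $\kappa$ in \eqref{square}. This deletes a triangle through $s$ in the cycle case, and a two-star through $s$ in the forest case.

In both cases we obtain, up to a negligible error,
\[
\E\sigma_F=\frac1n\sum_A\gamma_A\,\E\sigma_{F-A},
\]
where $A$ runs over the two-stars and triangles with $s\in A\subset F$ and $r(F-A)=r-2$. The numbers $\gamma_Fn^{-r(F)/2}$ satisfy the same recursion, as is seen by isolating the part containing $s$. This proves (c).
\end{proof}

\subsection{The upper bounds}

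\begin{proof}[Proof of Theorem~\ref{upper}]
Let $R=L-L_m$, with $L$ from \eqref{hoeff}. For $0\le t\le1$, let $\mu_t\propto e^{L_m+tR}1_{\Omega_\eps}P_p$. These Hamiltonians are uniformly admissible. For $m=3$ this uses $4\kappa c_\wedge<1$, unless the $\parallel$ term is kept.

All of them have $a_\wedge=c_\wedge+O(1/n)$ and $a_\triangle=c_\triangle+O(1/n)$. For connected $F$, Lemma~\ref{moments}(c) therefore gives, under every $\mu_t$,
\[
\xi_F:=n^{v(F)/2}(\tau_F-\bar\tau_F)=O(1).
\]
Hence $n^2b_F=O(n^{2-v(F)/2})$ for every $F$. Up to an additive constant,
\begin{equation}\label{R}
R=n^{(3-m)/2}\big(R_0+O(n^{-1/2})\big),\qquad R_0=\sum_{v(F)=m+1}c_F\prod_i\xi_{F_i}.
\end{equation}
For $m=3$, the freedom in Definition~\ref{def} adds a bounded multiple of $\xi_{K_2}$ to $R_0$, and keeping the $\parallel$ term removes one summand. In all cases $\Var_tR\le Cn^{3-m}$. Differentiating in $t$,
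\begin{equation}\label{interp}
|\E_1h-\E_0h|=\Big|\int_0^1\Cov_t(h,R)\,dt\Big|\le Cn^{(3-m)/2}\sup_t(\Var_th)^{1/2}.
\end{equation}
By \eqref{PI}, $\Var_th\le Cn^2\|\Delta h\|^2$, which gives the bound on $\dW$. Indicator functions give the bound on $\dTV$. The sum of the two relative entropies equals $\E_1R-\E_0R$, so $h=R$ gives the last bound.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{lower}(a)]
For a polynomial $g$ of bounded degree, put $\Gamma_j(g)^2=\sum_{|S|=j}\|\Delta_Sg\|_2^2$. We claim that
\begin{equation}\label{reverse}
\Gamma_j(g)\le C\|g\|_2,\qquad \|g\|_4\le C\|g\|_2 .
\end{equation}
Normalize $\|g\|_2=1$. By averaging, $|g|\le n^C$ on some Hamming ball of radius $\deg g$. These values determine $g$, so $\|g\|_\infty\le n^{C'}$, and exponentially small errors may still be omitted.

We have $\E\cA f=0$. By \eqref{entries}, the matrix $(\max_x|\Delta_s\pi_{s'}|)$ has bounded row and column sums. So \eqref{PI} and \eqref{comm} give
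\[
\|\cA f\|_2^2\le C\sum_s\|\cA\Delta_sf\|_2^2+C\Gamma_1(f)^2 .
\]
Iterating yields $\|\cA f\|_2\le C\sum_{i\ge1}\Gamma_i(f)$. On the other hand, $c\,\Gamma_1(f)^2\le-\E[f\cA f]\le\|f\|_2\|\cA f\|_2$. Apply this to $f=\Delta_Sg$ and sum over $|S|=j$ to get
\[
\Gamma_{j+1}(g)^2\le C\,\Gamma_j(g)\sum_{i>j}\Gamma_i(g).
\]
Downward induction on $j$ gives $\Gamma_{j+1}\le C\Gamma_j$, which proves the first claim. Iterating \eqref{Lq} gives $\|g\|_4\le C\sum_{j\ge0}\Gamma_j(g)$, which proves the second.

On $A\cap\Omega_\eps$, the likelihood ratio of $Y'$ to $X_p$ is $e^g$, where $g$ is $L'-L$ plus an affine function. By \eqref{reverse} and the Paley--Zygmund inequality,
\[
2\dTV(X_p,Y')\ge\E\min(1,|e^g-1|)\ge c\min(1,\|g\|_2).
\]
Let $S$ be a copy of $F$. It spans $m+1$ vertices, so $\Delta_Sg=-\Delta_SL$. By Lemma~\ref{moments}(a),
\[
\E\Delta_SL=n^{1-m}\big(|\mathrm{Aut}(F)|\,c_F+o(1)\big).
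\]
There are at least $cn^{m+1}$ copies. Hence $\|g\|_2\ge c\,\Gamma_{e(F)}(g)\ge cn^{(3-m)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(b)]
Write $D_u=d_u/\sqrt n$ and $\xi_j=\xi_{K_{1,j}}$. Let $\cP$ consist of the polynomials in the $\xi_F$ with bounded degree and coefficients. Let $\cD\subset\cP$ consist of those involving only the $\xi_j$.

By \eqref{stars}, for a polynomial $P$ with bounded coefficients, $n^{-1/2}\sum_uP(D_u)$ is a constant plus an element of $\cD$. Conversely, each $\xi_j$ equals such a sum up to a constant.

\step{Step 1. Reduction to polynomials in the degrees.}
In this representation of $\xi_j$, clip each $D_u$ to $[-K,K]$ and call the result $h_j$. Then $\|\Delta h_j\|\le C_K/n$. Since $D_u$ has bounded moments, $\|\Delta_s(\xi_j-h_j)\|_q\le C/(Kn)$. By \eqref{Lq} and \eqref{interp}, we can choose the additive constant so that $\|\xi_j-h_j\|_q\le C/K$ under every $\mu_t$.

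Given $g\in\cD$, replace each $\xi_j$ by $h_j$ clipped to $[-K,K]$. This gives $h$ with $\|\Delta h\|\le C_K/n$ and $\|g-h\|_2\le C/K$. Applying \eqref{interp} to $g-h$,
\[
|\E_1g-\E_0g|\le C_Kn^{-1}\dW(X_p,Y_m)+CK^{-1}n^{(3-m)/2}.
\]
It therefore suffices to find $g\in\cD$ with $|\E_1g-\E_0g|\ge cn^{(3-m)/2}$.

\step{Step 2. Expansion at a vertex.}
Call a function \emph{normalized at $V$} if it is a bounded linear combination of terms $n^{r^V(F)/2}\tau_F^V$. Products of normalized functions are normalized. Indeed, identifying $i$ pairs of non-root vertices costs $n^{-i}$. The gluing lowers the rank by at most $i$, and deleting doubled edges lowers it by at most $i$ more.

Averaging over one of two roots also preserves the property. Averaging over the only root gives a constant plus $O(n^{-1/2})$, by Lemma~\ref{moments}(c).

Let $\nabla_u=n^{-1/2}\sum_v\Delta_{uv}$ and $Z_u=n^{-1/2}\sum_v\omega_{uv}$. By \eqref{ibp}, $\E\nabla_uf=\E[Z_uf]$. With $J_s=\Delta_sL$, Taylor's formula gives constants $k_1,k_2,k_3$ such that
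\[
\omega_s=\sigma_s/\kappa-J_s+k_1\sigma_sJ_s+(k_2+k_3\sigma_s)J_s^2+O(n^{-3/2}).
\]
Insert \eqref{grad} and sum over $s=uv$. The function $\sqrt nJ_s$ is normalized at $s$, so the sum of the quadratic terms is normalized at $u$. The same holds for $\sum_v\sigma_{uv}J_{uv}$, and for all of $\sum_vJ_{uv}$ except the contributions of $\wedge$ and $\parallel$. Computing these two gives
\begin{equation}\label{Z}
Z_u=\lambda D_u+n^{-1/2}\{\Theta_u-(2a_\wedge+4a_\parallel)\xi_1\}+O(1/n),\qquad \lambda=\kappa^{-1}-2a_\wedge,
\end{equation}
where $\Theta_u$ is normalized at $u$.

\step{Step 3. Integration by parts.}
Lemma~\ref{moments}(b) and the product rule give $\Delta_Sg=O(n^{-v(S)/2})$ for $g\in\cP$. Let $T_j=n^{-1/2}\sum_u\nabla_u^j$. We claim that there is $\zeta_j\in\cD$ with
\begin{equation}\label{zeta}
\E[T_jg]=\E[\zeta_jg]+o(1)\qquad\text{for all }g\in\cP .
\end{equation}
Let $f=\nabla_u^ig$ with $i\ge0$. Then $\Delta_{uv}f=O(1/n)$, so the product rule gives
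\begin{equation}\label{once}
\E[P(D_u)\nabla_uf]=\E\big[\{Z_uP(D_u)-\nabla_uP(D_u)\}f\big]+O(1/n).
\end{equation}
If $i\ge1$, then $f=O(n^{-1/2})$. The expression in braces may then be replaced by $\lambda D_uP(D_u)-P'(D_u)$. After $j-1$ such steps,
\[
\E T_jg=n^{-1/2}\sum_u\E[P(D_u)\nabla_ug]+o(1)
\]
for some polynomial $P$.

Now apply \eqref{once} with $i=0$. This gives \eqref{zeta} with $\zeta=n^{-1/2}\sum_u\{Z_uP(D_u)-\nabla_uP(D_u)\}$ in place of $\zeta_j$. The function $\nabla_uP(D_u)$ is a polynomial in $D_u$ with bounded coefficients. By \eqref{Z} and Step~2, $\zeta$ is an element of $\cD$ plus a constant plus $o(1)$. The constant is bounded because $\E\zeta=0$. This proves the claim.

Up to a constant and $o(1)$, the function $\zeta_j$ depends only on $p,a_\wedge,a_\triangle$ and $a_\parallel$. In particular, $\zeta_1=\{\kappa^{-1}-4(a_\wedge+a_\parallel)\}\xi_1+\text{const}$. Since $T_1\xi_1\to2$,
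\begin{equation}\label{var}
\Var\xi_1=\frac{2\kappa}{1-4\kappa(a_\wedge+a_\parallel)}+o(1).
\end{equation}

\step{Step 4. The test function.}
Two nonempty subgraphs of a star share a vertex. The bound on $\Delta_Sg$ therefore gives $T_j(gg')=gT_jg'+g'T_jg+o(1)$ on $\cP$. For connected $F$,
\[
T_j\xi_F=n^{(v(F)-j-1)/2}\sum_A(1+O(1/n))\,\tau_{F-A},
\]
where $A$ runs over the embeddings of $K_{1,j}$ in $F$. As $r(F-A)\ge v(F)-j-1$, Lemma~\ref{moments}(c) shows that $T_j\xi_F$ converges to a constant $t_{j,F}$. If $v(F)\le j+1$, this constant vanishes unless $F=K_{1,j}$, in which case it is positive. Thus $T_j=\partial_j+o(1)$ on $\cP$, where $\partial_j=\sum_Ft_{j,F}\,\partial/\partial\xi_F$.

Let $m\ge4$, and let the given star forest $F$ have components $K_{1,j_1},\dots,K_{1,j_l}$. Working under $\mu_1$, define $g_0=1$ and $g_i=\zeta_{j_i}g_{i-1}-\partial_{j_i}g_{i-1}\in\cD$. By \eqref{zeta},
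\[
\E_1[g_lf]=\E_1[\partial_{j_1}\cdots\partial_{j_l}f]+o(1)\qquad(f\in\cP).
\]
Give $\xi_{F'}$ the weight $v(F')$. Each $\partial_j$ lowers the weight by at least $j+1$, with equality only through $\partial/\partial\xi_j$. Hence $\partial_{j_1}\cdots\partial_{j_l}R_0$ is a positive multiple of $c_F$, and $|\Cov_1(g_l,R_0)|\ge c$.

Since $R=O(n^{-1/2})$, the covariance $\Cov_t(g_l,R_0)$ varies with $t$ by $o(1)$. By \eqref{R} and the identity in \eqref{interp}, $g=g_l$ is the required function.

Finally, let $m=3$. If $c_\parallel\ne0$, then \eqref{var} has different limits at $t=0$ and $t=1$, so $g=\xi_1$ or $g=\xi_1^2$ works. If $c_\parallel=0$, then $c_{K_{1,3}}\ne0$. In this case $\zeta_3$ is the same for all $t$, up to a constant and $o(1)$. So $\Cov_t(\zeta_3,R)=6c_{K_{1,3}}+o(1)$ for all $t$, and $g=\zeta_3$ works.
\end{proof}

\subsection{The unconditioned model and the counterexamples}

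We use two results of \citet[Theorems~3.2 and~4.1]{CD}. For each $\eta>0$, the cut distance from $X$ to $\cM$ exceeds $\eta$ with probability at most $e^{-cn^2}$. In the ferromagnetic case, $\cM$ consists of constants. Using injective homomorphisms changes their Hamiltonian by $O(n)$, which affects neither statement.

\begin{proof}[Proof of Theorem~\ref{global}]
A constant maximizer $p$ lies in $(0,1)$ and satisfies $\varphi(p)=p$ and $\varphi'(p)\le1$. By analyticity, there are finitely many.

In the ferromagnetic case, $2\kappa c_\wedge\le\varphi'(p)/2<1$. Put $a=p+z$. If a vertex of $H_i$ has degree $d$, then
\[
p^{e_i-d}a^d\le(1-d/e_i)p^{e_i}+(d/e_i)a^{e_i},
\]
strictly if $d<e_i$ and $z\ne0$. Summing over the vertices gives
\[
\sum_{j\ge2}c_{K_{1,j}}z^j\le2\sum_{i\ge2}\beta_i\big(a^{e_i}-p^{e_i}-e_ip^{e_i-1}z\big)\le I_p(a).
\]
The second inequality expresses the maximality of $p$. For $z\ne0$, the first is strict if some $\beta_i$ with $i\ge2$ is positive, and the second is strict otherwise. This proves \eqref{vertex}.

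Now assume the condition of the theorem. Closeness to a constant in cut distance implies closeness in operator norm. So Lemma~\ref{cavity} gives, for every $\eta>0$,
\begin{equation}\label{wells}
\mathbb P\Big(X\notin\bigcup_{p\in\cM}\Omega_\eta(p)\Big)\le e^{-c_\eta n}.
\end{equation}
This proves (a).

For (b), let $Q=t(K_2,X)+Z/(\sqrt2\,n)$, where $Z$ is an independent standard normal variable. Given $Q=q$, the Hamiltonian of $X$ acquires the term $-n^2(t(K_2,x)-q)^2$. Up to changes of order $1/n$ in the parameters, this is an ERGM in which $\Phi(a)$ is replaced by $\Phi(a)-2a+2q$ and $c_\parallel$ by $c_\parallel-1$.

Fix $p\in\cM$. By the implicit function theorem, for $q$ near $p$ this model has a fixed point $p_q=p+O(|q-p|)$. It is uniformly stable, because $2\kappa c_\wedge<1$ and $4\kappa(c_\wedge+c_\parallel-1)\le1-4\kappa$ at $q=p$. The proof of Theorem~\ref{upper} therefore applies with a common $\eps$ and common constants. It gives approximations $Y_{m,q}$ to the law of $X$ given $Q=q$ and $X\in\Omega_\eps(p_q)$. For $q$ away from $\cM$, choose $Y_{m,q}$ arbitrarily among these models.

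By \eqref{wells} with $\eta$ small enough and the Gaussian tail bound, with probability at least $1-e^{-cn}$ the variable $Q$ is near $\cM$ and $X\in\Omega_\eps(p_Q)$. Let $Y$ be the mixture of the $Y_{m,q}$ over the law of $Q$. Convexity of the two distances, together with $\dW\le N\dTV$, proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fail}]
(a) Take $k=2$, $H_2=K_{1,3}$, $\beta_2=5/9$ and $\beta_1=\frac12\log2-\frac{20}{27}$. Then $p=2/3$ is a fixed point. For all $a\in(0,1)$,
\[
2a(1-a)\Phi'(a)=\tfrac{20}3a^2(1-a)\le\tfrac{80}{81}.
\]
So $\log\frac a{1-a}-2\Phi(a)$ is strictly increasing, and the model is subcritical.

Its second-order approximation is a ferromagnetic two-star model with $c_\wedge=10/9$. The edge density of that model concentrates near the maximizers of $c_\wedge(a-p)^2-\frac12I_p(a)$. This function vanishes at $a=p$ and equals $\frac{10}{81}-\frac16\log2>0$ at $a=1/3$. Hence $p$ is not a maximizer. The function $h=|\sum_s\sigma_s|$ therefore has mean at least $cn^2$ under $Y$, and mean $o(n^2)$ under $X$.

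(b) We have $L_4-L_4^0=n^2\sum_{v(F)\ge5}(c_{F,n}\tau_F-\tilde c_Fb_F)$. In the basis $(\tau_F)$, all coefficients of this sum are $O(1/n)$. A product of two or more connected densities produces $\tau_{K_2}$ only after at least two vertex coincidences. So only $F=\wedge\sqcup K_2$ and $F=\triangle\sqcup K_2$ contribute at order $1/n$ to the coefficient of $\tau_{K_2}$, which equals $\theta/n+O(n^{-2})$.

By Lemma~\ref{moments}(c),
\[
L_4-L_4^0=\theta\xi_1+\text{const}+O(n^{-1/2})
\]
along the interpolation between the two models. By \eqref{var} and the identity in \eqref{interp}, the mean of $\xi_1$ changes by at least $c$ when $\theta\ne0$. Since $\|\Delta\xi_1\|=2/n$, we get $\dW(Y_4,Y_4^0)\ge cn$, whereas $\dW(X_p,Y_4)\le C\sqrt n$.

Adding $\theta/n$ to the edge parameter cancels $\theta\xi_1$. Then \eqref{interp} gives the bound $O(\sqrt n)$.
\end{proof}

\end{document}
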